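\documentclass{amsproc}

\usepackage{amsmath, amssymb}
\usepackage{a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\fr}{\partial}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hl}{H{\'e}non-like }
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Components of Julia sets in dimension 2]{Connected components of Julia sets for 2-dimensional diffeomorphisms}
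\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the components of the Julia set of an arbitrary polynomial automorphism of $\cc^2$, with no assumption of hyperbolicity or dissipativity. The main theorem is that the components of the filled Julia set which are not points form a family of zero entropy. It follows that if the Julia set is disconnected, then almost every component is a point. This answers a question of Dujardin.

The method is local. It also extends the connectivity criterion of Bedford and Smillie to all H\'enon-like maps satisfying a convexity condition. Along the way we settle a second open question: for every H\'enon-like map, the supports of the invariant currents are the Julia sets $J^\pm$.
\end{abstract}
\maketitle

\section*{Introduction}

Consider a polynomial in one variable whose filled Julia set is disconnected. Then every component which is not a point is eventually periodic. This was proved by Branner and Hubbard \cite{bh} in degree 3, and by Qiu--Yin \cite{qy} and Kozlovski--van Strien \cite{ks} in general. The statement is special to polynomials: the Julia set of a rational map can be a Cantor set of circles, which the map permutes with positive entropy \cite{mc}.\\

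Let now $f$ be a polynomial diffeomorphism of $\cc^2$ of dynamical degree $d\geq 2$. We denote by $K^+$ and $K^-$ the sets of points whose forward, respectively backward, orbit is bounded. Put $J^\pm=\fr K^\pm$, $K=K^+\cap K^-$ and $J=J^+\cap J^-$. The invariant currents $T^\pm$ have support $J^\pm$, and $\mu=T^+\wedge T^-$ is the measure of maximal entropy \cite{bs1,bls}.

Bedford and Smillie \cite{bs6} showed that the connectivity of $J$ can be read on the slices $K^+\cap W^u(p)$ and $K^-\cap W^s(p)$ at a saddle point $p$. Much less is known about the components of a disconnected Julia set. Dujardin \cite{d2} proved that in this case almost every component of a typical slice is a point. He deduced the same property for $J$ when $f$ is hyperbolic, and asked whether it always holds \cite[Question 2.12]{d2}. Dujardin and Lyubich \cite{dl} described all the components when $f$ is hyperbolic and its stable slices are totally disconnected. For a general $f$ the one-dimensional proofs are not available, since they rely on having finitely many critical points.

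Our main result holds for every $f$. Let $\widehat K$ be the space of connected components of $K$. It is compact and totally disconnected, and $f$ induces a homeomorphism of it.

\begin{thm}\label{thm:main}
Every ergodic probability measure of positive entropy on $\widehat K$ is concentrated on the components which are points.
\end{thm}

By the variational principle, a compact invariant family of nontrivial components has zero topological entropy. So the rational phenomenon recalled above has no counterpart here. We also obtain a positive answer to Dujardin's question, in a stronger form.

\begin{cor}\label{cor:main}
If $J$ is disconnected, then for $\mu$-almost every $x$ the components of $K$ and of $J$ through $x$ are equal to $\set{x}$. Moreover there exists $h_0<\log d$ such that, for every ergodic measure on $K$ of entropy larger than $h_0$, almost every point is a component of $K$.
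\end{cor}

Theorem \ref{thm:main} is weaker than its one-dimensional model, in that we obtain zero entropy and not periodicity (see Question \ref{q:periodic}).\\

The proofs do not use the algebraic nature of $f$, and we give them for \hl maps in a bidisk. For these maps the theory of connectivity was incomplete. A sufficient condition for connectedness is given in \cite[Theorem 1.14]{d2} under extra assumptions, one of which is that $T^+$ has full support in $J^+$. Whether this is always so is left open in \cite[\S 1.1]{d2}. In \S\ref{sec:hl} we prove:

\begin{thm}\label{thm:support}
For every \hl map of degree $d\geq 2$, $\supp T^+=J^+$ and $\supp T^-=J^-$.
\end{thm}

The remaining results concern \emph{convex} \hl maps (Definition \ref{def:hl}). This class contains the polynomial diffeomorphisms and their small holomorphic perturbations, and the Jacobian need not be constant. Theorem \ref{thm:main} and Corollary \ref{cor:main} hold in this class, and so does the following criterion, proved in \S\ref{sec:conn}.

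\begin{thm}\label{thm:criterion}
For a convex \hl map of degree $d\geq2$, the following are equivalent.
\begin{enumerate}
\item $J$ is disconnected.
\item $K$ is disconnected.
\item At some saddle point, the stable and unstable slices both have a compact component.
\item The same holds at every saddle point.
\end{enumerate}
\end{thm}

For polynomial diffeomorphisms Theorem \ref{thm:criterion} is due to Bedford and Smillie. Their proof rests on the harmonicity of the Green function and on a lamination of $J^-\setminus K^+$, and ours uses neither.

Theorems \ref{thm:main} and \ref{thm:criterion} come from one observation. Suppose that many long continua of $K$ cross the same unstable disk. Then some channel between two of them is thin, and the maximum principle forces its points to escape very slowly. The two continua therefore have the same itinerary for a long time. As a result, long continua can realize only $O(n)$ itineraries of length $n$, whereas positive entropy requires exponentially many. The estimate on channels is of Denjoy--Carleman--Ahlfors type; that theorem was already applied to H\'enon maps in \cite{bs6,dl}. Theorem \ref{thm:main} is proved in \S\ref{sec:disc}.

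\section{The Julia sets of a H\'enon-like map}\label{sec:hl}

\subsection{Preliminaries}
Let $\bb=\dd^2$ be the unit bidisk, with coordinates $(z,w)$, and let $Q=\overline\bb$.

\begin{defi}\label{def:hl}
A \hl map is an injective holomorphic map $f$, defined near $Q$, such that $f(\bb)\cap\bb\neq\emptyset$ and for some $r<1$,
\begin{equation}\label{eq:hl}
x\in Q \text{ and } f(x)\in Q \quad\Longrightarrow\quad \abs{z(x)}<r \text{ and } \abs{w(f(x))}<r.
\end{equation}
We call $f$ \emph{convex} if $Q\cap f(Q)$ is polynomially convex.
\end{defi}

After conjugation, a polynomial diffeomorphism of positive entropy is \hl in a large bidisk \cite{fm,ho}. It is convex because $f(Q)$ is polynomially convex. The same is true of any small holomorphic perturbation of it on a neighborhood of $Q$.

Let $Q_n^+$ be the set of $x$ such that $x,f(x),\dots,f^n(x)$ belong to $Q$, and let $Q_n^-=f^n(Q_n^+)$. Put $K^\pm=\bigcap_n Q_n^\pm$, and let $J^\pm$ be the boundary of $K^\pm\cap\bb$ in $\bb$. The sets $K=K^+\cap K^-$ and $J=J^+\cap J^-$ are compact in $\bb$.

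The set $Q_1^+$ is always polynomially convex, and convexity of $f$ says that $Q_1^-$ is too. Beyond this, our arguments only involve $f$ near $Q_1^+$. They apply equally to $f^{-1}$, with $z$ and $w$ exchanged.

A current or a submanifold in $\bb$ is \emph{vertical} if its support lies in $\set{\abs z\leq s}$ for some $s<1$, and \emph{horizontal} if its support lies in $\set{\abs w\leq s}$. The \emph{degree} of a horizontal positive closed current is the mass of its slices by vertical lines, and symmetrically for vertical currents. The degree $d$ of $f$ is that of the image of a horizontal line. We assume that $d\geq 2$. We use the following facts from \cite{d1}, which are summarized in \cite[\S 1]{d2}.
\begin{description}
\item[Intersection] If $R$ is a vertical and $S$ a horizontal positive closed current, one of them having continuous potential, then
\begin{equation}\label{eq:bezout}
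\int R\wedge S=\deg R\,\deg S.
\end{equation}
\item[Currents] There are positive closed currents $T^+$ (vertical) and $T^-$ (horizontal) of degree 1, with continuous potentials and supported in $K^\pm$. They satisfy $f^*T^+=d\,T^+$ and $f_*T^-=d\,T^-$ where these are defined. If $S$ is horizontal, positive, closed and of degree 1, then $d^{-n}f^n_*S\to T^-$ in $\bb$. The symmetric statement holds for $T^+$.
\item[Measure] The measure $\mu=T^+\wedge T^-$ is mixing, and it is the unique measure of maximal entropy $\log d$. There exist saddle periodic points in $K$.
\end{description}
We also use \cite[Theorem 1.2]{d2}: every nonempty open and closed subset of $\supp T^+\cap\supp T^-$ has positive $\mu$-measure.

\subsection{The support of the invariant currents}
The next proof uses the classical construction of a closed current from disks of growing area, which goes back to Ahlfors.

\begin{prop}\label{prop:disk}
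Let $\varphi:\dd\to\bb$ be holomorphic, and assume that $Z=\varphi^{-1}(K^+)$ is neither empty nor equal to $\dd$. Then $m=\varphi^*T^+$ is a nonzero measure supported on $\fr Z$. Moreover, for every $k\geq1$, the closure $Y$ of $\bigcup_{n\geq0}f^{kn}(\varphi(\supp m))$ contains $\supp\mu$.
\end{prop}

\begin{proof}
We may assume that $0\in Z$. Write $T^+=dd^cu$ with $u$ continuous on $\bb$. For $n\geq1$, let $D_n$ be the open set of $\zeta$ such that $f^j(\varphi(\zeta))\in\bb$ for $0\leq j\leq n$, and let $F_n=f^n\circ\varphi:D_n\to\bb$.

By (\ref{eq:hl}), $\abs{w\circ F_n}<r$, and $\abs{z\circ F_n}$ tends to 1 at each point of $\fr D_n\cap\dd$. So the pull back by $F_n$ of a form with vertical support extends by zero to $\dd$. By invariance,
\begin{equation}\label{eq:inv}
dd^c(u\circ F_n)=d^n m \quad\text{on } D_n.
\end{equation}
On $\Int Z$ the functions $u\circ F_n$ are uniformly bounded, so $m$ vanishes there. It also vanishes outside $Z$. Hence $\supp m\subset\fr Z$.

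It is now enough to find a horizontal positive closed current $S$ of degree 1 such that $S\wedge T^+$ is supported in $Y$. Indeed $S\wedge T^+$ is a probability measure by (\ref{eq:bezout}), so $m\neq0$. Furthermore $f^k(Y)\subset Y$, and
$$f^{kn}_*(S\wedge T^+)=d^{-kn}f^{kn}_*S\wedge T^+\longrightarrow\mu$$
since $u$ is continuous.

Fix a disk $D'\Subset\dd$, centered at 0 and not contained in $Z$, and a test function $\theta$ on $\dd$ equal to 1 on $D'$. Fix $s\in(r,1)$. Let $\omega$ be a smooth nonnegative radial area form in the variable $z$, of mass 1, compactly supported in $\dd$ and positive on $\set{\abs z\leq s}$. From now on $n$ is a multiple of $k$, and we put
$$a_n=\int\theta^2F_n^*\omega.$$

\noindent{\bf Case 1.} $(a_n)$ has a bounded subsequence.\\

Define $h_n=\min(\max(\abs{z\circ F_n},r),s)$ on $D_n$, and $h_n=s$ elsewhere. This function is locally Lipschitz, and $\int_{D'}\abs{\nabla h_n}^2\leq Ca_n$. It converges pointwise to $r$ on $Z$ and to $s$ outside $Z$. So the indicator function of $Z$ belongs to $W^{1,2}(D')$, and hence is almost everywhere constant. As $D'\setminus Z$ is open and nonempty, $Z\cap D'$ has zero area.

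By Fatou's lemma, on almost every circle in $D'$ centered at 0, some subsequence of $(h_n)$ has bounded energy and is therefore equicontinuous. The indicator function of $Z$ is continuous on such a circle. Thus there is a disk $D''\ni0$ with $\fr D''\cap Z=\emptyset$. For large $n$, the map $F_n:D''\cap D_n\to\bb$ is then proper. We take for $S$ the normalized current of integration on its image. By (\ref{eq:inv}), $S\wedge T^+$ is supported in $Y$.\\

\noindent{\bf Case 2.} $a_n\to\infty$.\\

Let $S_n$ be the positive current defined by $\langle S_n,\alpha\rangle=a_n^{-1}\int\theta^2F_n^*\alpha$. If $g$ is a smooth function with vertical support, integration by parts gives $\langle S_n,dd^cg\rangle=O(a_n^{-1})$.

For any compactly supported radial area form $\omega'$ in $z$, the form $\omega'-(\int\omega')\omega$ has a compactly supported potential. So $\langle S_n,\omega'\rangle$ is bounded. Next, if $\chi(z)$ is a real test function, then
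$$dd^c(\chi^2\abs w^2)\geq\tfrac12\chi^2dd^c\abs w^2-\omega'$$
for a suitable such $\omega'$. Hence the currents $S_n$ have locally bounded mass in $\bb$.

Let $S$ be a cluster value of $(S_n)$. It is horizontal, and $\langle S,\omega\rangle=1$. For a test 1-form $\alpha$, the Cauchy--Schwarz inequality yields
$$\langle S_n,d\alpha\rangle=-2a_n^{-1}\int\theta\,d\theta\wedge F_n^*\alpha=O(a_n^{-1/2}),$$
so $S$ is closed, and it has degree 1.

Finally let $\chi$ be a test function supported in $\bb\setminus Y$, and put $\chi_n=\chi\circ F_n$. By (\ref{eq:inv}), $u\circ F_n$ is harmonic near $\supp\chi_n$. Therefore
$$0=\int(u\circ F_n)\,dd^c(\theta^2\chi_n)=a_n\langle S_n,u\,dd^c\chi\rangle+\int(u\circ F_n)\big(4\theta\,d\theta\wedge d^c\chi_n+\chi_n\,dd^c\theta^2\big).$$
The last integral is $O(a_n^{1/2})$. Since $u$ is continuous we get $\langle S,u\,dd^c\chi\rangle=0$, that is, $\int\chi\,S\wedge T^+=0$.
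\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
On $\Int K^+$ we have $T^+=d^{-n}dd^c(u\circ f^n)$, with $u\circ f^n$ uniformly bounded. So $\supp T^+\subset J^+$. Conversely, any ball centered at a point of $J^+$ contains a holomorphic disk which meets $K^+$ without being contained in it. By Proposition \ref{prop:disk}, $T^+$ does not vanish in this ball. The case of $T^-$ is symmetric.
\end{proof}

\subsection{Escape functions}
In the rest of the paper $f$ is convex. The next lemma provides a substitute for the Green functions. Unlike them, the functions $v^\pm$ are in general not pluriharmonic where they are positive.

\begin{lem}\label{lem:escape}
There exist $\Lambda>1$, $c_0>0$ and functions $v^\pm:Q\to[0,1]$, continuous and plurisubharmonic in $\bb$, such that:
\begin{enumerate}
\item $v^\pm=0$ on $K^\pm$;
\item $v^\pm\geq c_0\Lambda^{-n}$ outside $Q^\pm_{n+1}$, for every $n\geq0$;
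\item $v^\pm\circ f^{\pm1}=\Lambda v^\pm$ on $Q_2^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Oka--Weil theorem, $Q'=\set{x\in Q_1^+,\ \abs{z(f(x))}\leq r}$ is polynomially convex. It contains $Q_2^+$, and it is disjoint from the compact set $E=\overline{Q\setminus Q_1^+}$. So there is a continuous psh function $\rho\geq0$ on $\cc^2$ with $\rho=0$ on $Q'$, $\rho\leq1$ on $Q$, and $\rho\geq c_0>0$ on $E$. Choose $\Lambda>1/c_0$ and set
$$v^+(x)=\sup\set{\Lambda^{-n}\rho(f^n(x)),\ n\geq0 \text{ such that } x\in Q_n^+}.$$
Properties (1), (2) and (3) are immediate.

Let $x\in\bb\setminus K^+$, and let $n$ be the first time such that $f^n(x)\in E$. A neighborhood of $x$ is contained in $Q_n^+$. Near $x$, the terms of index larger than $n$ are at most $\Lambda^{-n-1}<c_0\Lambda^{-n}$, so they do not contribute. Thus $v^+$ is locally the maximum of finitely many continuous psh functions.

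If $x\in\bb\cap K^+$, then for every $n$ we have $v^+\leq\Lambda^{-n}$ near $x$. So $v^+$ is continuous at $x$, and the submean inequality at $x$ is trivial. The function $v^-$ is obtained in the same way from $Q_1^-$.
\end{proof}

The sets $Q_j^+\cap K^-$ decrease to $K$. By (2), for every neighborhood $\mathcal N$ of $K$ there is therefore a constant $c>0$ such that
\begin{equation}\label{eq:slow}
x\in K^- \text{ and } v^+(x)<c\Lambda^{-n}\quad\Longrightarrow\quad f^j(x)\in K^-\cap\mathcal N \text{ for } 0\leq j\leq n.
\end{equation}

\section{Maps with connected Julia sets}\label{sec:conn}

\subsection{A lemma on subharmonic functions}
The proof of the following estimate uses a doubling argument due to Domar \cite{do}.

\begin{lem}\label{lem:channels}
Let $A=\set{e^{-L}<\abs\zeta<e^L}$, and let $V:\overline A\to[0,M]$ be continuous, and subharmonic in $A$. Let $\delta>0$ and $N\geq6L$. Assume one of the following.
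\begin{itemize}
\item[(a)] There are $N$ distinct components of $A\cap\set{V>0}$, each containing a point of the unit circle at which $V\geq\delta$.
\item[(b)] The set $\set{V=0}$ contains $N+1$ disjoint continua joining the two boundary circles of $A$. On every arc of the unit circle joining two of them, $\max V\geq\delta$.
\end{itemize}
Then $NL\leq 101\log_2(2M/\delta)$.
\end{lem}

\begin{proof}
In case (b), the continua are cyclically ordered. Between any two consecutive ones lies a component of their complement which contains an arc of the unit circle joining them. So (b) implies (a).

Assume (a), and give $A$ the flat metric $\abs{d\zeta/\zeta}$, for which it has area $4\pi L$. One of the $N$ components, say $U$, has area at most $4\pi L/N$. The function $V_U$, equal to $V$ on $U$ and to 0 elsewhere, is continuous and subharmonic. Let $b_j$ be the area of $\set{2^{j-1}\delta\leq V_U<2^{j+1}\delta}$, and let $h_j=2\sqrt{b_j}$. Then $\sum b_j\leq8\pi L/N$. Also $h_j<\pi$, so disks of radius $h_j$ are embedded.

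Suppose that $V_U(\zeta_j)\geq2^j\delta$, and that the closed disk of center $\zeta_j$ and radius $h_j$ lies in $A$. We claim that this disk contains a point $\zeta_{j+1}$ with $V_U(\zeta_{j+1})\geq2^{j+1}\delta$. Otherwise $b_j>0$, and the mean of $V_U$ on the disk is at most
$$2^{j-1}\delta+2^{j+1}\delta\frac{b_j}{\pi h_j^2}=2^j\delta\Big(\frac12+\frac1{2\pi}\Big)<V_U(\zeta_j),$$
which is impossible.

Start with $\zeta_0$ on the unit circle. Since $V_U\leq M$, the construction must reach $\fr A$ after $\ell\leq\log_2(2M/\delta)$ steps. Hence $L\leq\sum_{j<\ell}h_j\leq2(8\pi\ell L/N)^{1/2}$, that is, $NL\leq32\pi\ell$.
\end{proof}

\subsection{Open and closed subsets of $K$}
For partitions of $K$ into open and closed sets, the past and the future are exactly independent after a finite delay.

\begin{lem}\label{lem:indep}
Let $\cP$ be a finite partition of $K$ into nonempty open and closed sets. Then each atom of $\cP$ has positive $\mu$-measure. Moreover there exists $\ell\geq1$ such that $\bigvee_{j\geq\ell}f^{-j}\cP$ and $\bigvee_{j\geq\ell}f^{j}\cP$ are independent for $\mu$. In particular $h_\mu(f,\cP)\geq H_\mu(\cP)/2\ell$.
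\end{lem}

\begin{proof}
Choose disjoint open neighborhoods of the atoms of $\cP$, and $\ell$ so large that their union contains $Q_\ell^+\cap Q_\ell^-$. If $x\in K^+$ and $j\geq\ell$, then $f^j(x)$ lies in exactly one of these neighborhoods. So every atom of $\bigvee_{\ell\leq j\leq n}f^{-j}\cP$ is the trace on $K$ of an open and closed subset $E^+$ of $K^+$. In the same way, every atom of $\bigvee_{\ell\leq j\leq n}f^{j}\cP$ is the trace of an open and closed subset $E^-$ of $K^-$.

The restrictions $T^\pm|_{E^\pm}$ are closed and have continuous potentials. Applying (\ref{eq:bezout}) three times, we get
$$\mu(E^\pm)=\deg\big(T^\pm|_{E^\pm}\big)\quad\text{and}\quad\mu(E^+\cap E^-)=\mu(E^+)\,\mu(E^-).$$
This proves independence. It follows that the partitions $f^{-2\ell j}\cP$, $j\in\mathbb Z$, are independent, which gives the entropy bound.

If $E^+$ meets $K$, then it has a boundary point in $\bb$, and this point belongs to $J^+$. By Theorem \ref{thm:support}, $T^+|_{E^+}\neq0$, so $\mu(E^+)>0$.
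\end{proof}

\subsection{The connectivity criterion}
Let $p\in K$ be a saddle point of period $k$, with unstable multiplier $\lambda$. Parametrize its local unstable manifold by a map $\psi$ such that $\psi(0)=p$ and $f^k(\psi(\zeta))=\psi(\lambda\zeta)$ near 0.

\begin{defi}
The \emph{unstable slice} at $p$ is the set of $\zeta\in\cc$ such that $\psi(\lambda^{-n}\zeta)\in K^+$ for all large $n$. The \emph{stable slice} is defined symmetrically.
\end{defi}

The unstable slice is closed and invariant under multiplication by $\lambda$. For a polynomial diffeomorphism it is $K^+\cap W^u(p)$, with its intrinsic topology.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Since saddle points exist, (4) implies (3). By Lemma \ref{lem:indep} and because $\supp\mu\subset J$, (2) implies (1).\\

\noindent{\bf (3) implies (2).} Put $g=f^k$. Choose local coordinates $(x,y)\in\dd^2$ on a small neighborhood $W$ of $p$, in which the local unstable and stable manifolds are $\set{y=0}$ and $\set{x=0}$, and $g$ is close to its linear part. A compact component of a closed subset of the plane is surrounded by a Jordan curve disjoint from that subset. By invariance of the slices, we thus find Jordan domains $D^u,D^s\Subset\dd$ such that:
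\begin{itemize}
\item[-] $K^+$ meets $D^u\times\set0$ but not $\fr D^u\times\set0$;
\item[-] $K^-$ meets $\set0\times D^s$ but not $\set0\times\fr D^s$.
\end{itemize}

Let $W_n$ be the set of points whose iterates under $g^j$, $\abs j\leq n$, stay in $W$. By the graph transform, $(X,Y)=(x\circ g^n,y\circ g^{-n})$ is a biholomorphism from $W_n$ onto $\dd^2$. Moreover $y\circ g^n$ and $x\circ g^{-n}$ tend to 0 uniformly on $W_n$, and the diameter of $W_n$ tends to 0.

Let $\Omega_n=\set{X\in D^u,\ Y\in D^s}$. For large $n$, the set $\set{X\in\fr D^u}$ avoids $K^+$ and $\set{Y\in\fr D^s}$ avoids $K^-$. So $K\cap\Omega_n$ is open and closed in $K$. Also $T^+$ is vertical and $T^-$ is horizontal in the bidisk $\Omega_n$.

By Proposition \ref{prop:disk}, the potential of $T^+$ is not harmonic on $D^u\times\set0$. By continuity it is not harmonic on the nearby disks $g^n(\Omega_n\cap\set{Y=\mathrm{const}})$. Thus $T^+\neq0$ in $\Omega_n$, and likewise $T^-\neq0$. By (\ref{eq:bezout}), $\mu(\Omega_n)>0$. So $K$ has nonempty open and closed subsets of arbitrarily small diameter. Since $K$ is not a single point, it is disconnected.\\

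\noindent{\bf (1) implies (4).} Assume that $J$ is disconnected, and that the unstable slice $Z$ at some saddle point $p$ has no compact component. We derive a contradiction in three steps. The stable case is symmetric.\\

\noindent{\bf Step 1.} A subharmonic function on $\cc$.\\

Near 0, the function $V=v^+\circ\psi$ satisfies $V(\lambda\zeta)=\Lambda^kV(\zeta)$. This relation extends it to a continuous subharmonic function on $\cc$, whose zero set is $Z$. By (\ref{eq:slow}), for small $c$ the formula $\psi(\zeta)=f^{kn}(\psi(\lambda^{-n}\zeta))$ extends $\psi$ holomorphically to $\set{V<c}$. The extension takes its values in $K^-\cap\bb$ and satisfies $v^+\circ\psi=V$. By Liouville's theorem $Z\neq\cc$, and hence $0\in\fr Z$.

The derivatives of $f^{-n}$ are unbounded at every point of the unstable manifold of $p$. So no such point is interior to $K^-$, and $\psi$ takes its values in $J^-$. It follows that $\psi(\fr Z)\subset J$. It also follows that $\psi(\set{0<V<c})$ lies in any prescribed neighborhood of $J$ when $c$ is small enough.

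Let $\tau:J\to\set{1,2}$ be continuous and onto, with $\tau(p)=1$. By the last remark there is $c>0$ with the following property.
\begin{itemize}
\item[$(*)$] Suppose that an open arc in $\set{V>0}$ has its endpoints in $\fr Z$, and that $\tau\circ\psi$ takes different values at them. Then $V\geq c$ somewhere on the arc.
\end{itemize}

\noindent{\bf Step 2.} An invariant component of $\set{V>0}$.\\

By Theorem \ref{thm:support} and \cite[Theorem 1.2]{d2}, the set $\tau^{-1}(2)$ meets $\supp\mu$. Proposition \ref{prop:disk} then provides $\zeta_0\in\fr Z$ with $\tau(\psi(\zeta_0))=2$. After moving $\zeta_0$ slightly, we may assume that it lies on the boundary of a component $\cT$ of $\set{V>0}$.

Suppose that the components $\lambda^{-n}\cT$ are all distinct, and fix $\zeta_1\in\cT$. For large $n$, the maximum principle gives a point of $\lambda^{-n}\cT$ on the unit circle at which $V\geq\Lambda^{-kn}V(\zeta_1)$. For every $L$ and every large $N$, Lemma \ref{lem:channels}(a) therefore applies with $\delta=c'\Lambda^{-kN}$, where $c'$ and $M$ do not depend on $N$. Letting $N\to\infty$ we obtain
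\begin{equation}\label{eq:absurd}
L\leq101\,k\log_2\Lambda,
\end{equation}
which is absurd since $L$ is arbitrary.

So, replacing $k$ by a multiple, we may assume that $\lambda\cT=\cT$. In particular $0\in\fr\cT$.\\

\noindent{\bf Step 3.} Conclusion.\\

Let $Z'=\cc\setminus\cT$, and let $C$ be a component of $Z'$. If $C$ were compact, it would be surrounded by a Jordan curve in $\cT$, and $Z$ would have a compact component. So $C$ is unbounded. Since $\cT$ is connected, $\cc\setminus C$ is connected, and by unicoherence of the plane so is $\fr C$. Hence $\tau\circ\psi$ is constant on $\fr C\subset\fr Z$. We denote this constant by $t(\zeta)$, for $\zeta\in C$.

The function $t$ is continuous on $Z'$. This is clear at interior points. If $\zeta_j\to\zeta\in\fr\cT$, then the boundary of the component of $\zeta_j$ contains a point which tends to $\zeta$, so $t(\zeta_j)\to t(\zeta)$.

We have $t(\zeta_0)=2$, and $t(\lambda^{-n}\zeta_0)=t(0)=1$ for large $n$. So there is a component $C_0$ of $Z'$ on which $t=2$, and such that $t=1$ on $C_n=\lambda^{-n}C_0$ for all $n\geq1$.

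Let $j<n$. The function $\zeta\mapsto t(\lambda^j\zeta)$ equals 2 on $C_j$ and 1 on $C_n$. So these components are distinct. Moreover, any arc joining them contains an open subarc in $\cT$ at whose endpoints this function takes different values. By $(*)$, $V\geq c\Lambda^{-kj}$ somewhere on this subarc.

Fix $L$. For large $n$ the set $C_n$ meets $\set{\abs\zeta<e^{-L}}$. Being closed, connected and unbounded, it then contains a continuum crossing the annulus $A$. We apply Lemma \ref{lem:channels}(b) to the function equal to $V$ on $\cT$ and to 0 on $Z'$, again with $\delta=c'\Lambda^{-kN}$. This gives (\ref{eq:absurd}) once more, a contradiction.
\end{proof}

\begin{rmk}
Suppose that $K^+$ is transversely connected in the sense of \cite{d2}. That is, some holomorphic disk $\Delta$ with $\fr\Delta\cap K^+=\emptyset$ meets $K^+$ in a nonempty connected set. Then the sets $f^n(\Delta\cap K^+)$ are connected and approach $K$, and they carry measures converging to a positive multiple of $\mu$. By Lemma \ref{lem:indep}, $K$ is connected, and hence so is $J$. For convex maps, this removes the assumptions $J^-=K^-$ and $J^+=\supp T^+$ from \cite[Theorem 1.14(1)]{d2}.
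\end{rmk}

\section{Maps with disconnected Julia sets}\label{sec:disc}

\subsection{Typical components are points}
We prove the following more precise form of Theorem \ref{thm:main}.

\begin{thm}\label{thm:points}
Let $f$ be a convex \hl map, and let $\nu$ be an ergodic probability measure on $K$. Assume that $h_\nu(f,\cP)>0$ for some finite partition $\cP$ of $K$ into open and closed sets. Then for $\nu$-almost every $x$:
\begin{enumerate}
\item the component of $K$ through $x$ is $\set x$;
\item the component of $K^+$ through $x$ meets $\bb$ in a vertical submanifold contained in $W^s(x)$, and the component of $K^-$ through $x$ meets $\bb$ in a horizontal submanifold contained in $W^u(x)$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} follows at once. Indeed an ergodic measure on $\widehat K$ lifts to an ergodic measure on $K$, and its entropy is the supremum of the entropies of the finite partitions into open and closed sets.

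\begin{proof}
By Ruelle's inequality applied to $f$ and $f^{-1}$, the measure $\nu$ has one positive and one negative Lyapunov exponent. We use Lyapunov charts \cite[\S 2]{ly}, rescaled to unit size. Almost every $x$ is thus the center of a closed affine bidisk $B_x\subset\bb$, with coordinates $(a,b)\in\overline\dd{}^2$. In the charts $B_x$ and $B_{f(x)}$, the map $f$ is $C^1$ close to a diagonal linear map which uniformly expands $a$ and contracts $b$.

The points whose backward orbit stays in the charts along the orbit of $x$ form a holomorphic graph $W^u_x=\set{b=\gamma_x(a)}$, which is contained in $K^-$. The graph $W^s_x\subset K^+$ is defined in the same way.

By Ma\~n\'e's construction \cite[\S 2.4]{ly}, there is a partition $\cR$ of finite entropy with the following property. For almost every $x$, the atom of $\xi=\bigvee_{j\geq0}f^j\cR$ through $x$ is contained in $W^u_x\cap\set{\abs a\leq1/2}$. For almost every $y$ in this atom, $W^u_x$ and $W^u_y$ have the same germ at $y$. We may assume that $\cR$ refines $\cP$.\\

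\noindent{\bf Step 1.} For almost every $x$, $\set x$ is a component of $K^+\cap W^u_x$.\\

A nontrivial continuum through $x$ contains arbitrarily small ones through $x$. So the property only depends on the germ of $W^u_x$ at $x$, and it is invariant. By ergodicity we may assume, for a contradiction, that it fails almost everywhere.

Put $\cP_n=\bigvee_{j=1}^nf^{-j}\cP$, and define $\cR_n$ similarly. Fix a typical $x$, and let $\nu_x$ be the conditional measure on its atom of $\xi$. We identify $W^u_x$ with the unit disk by the coordinate $a$. For small $\eta>0$, let $E_\eta$ be the set of points of $K^+\cap W^u_x\cap\set{\abs a\leq1/2}$ whose component in $K^+\cap W_x^u$ has diameter larger than $20\eta$. By assumption, $\nu_x(E_\eta)\to1$ as $\eta\to0$.

\emph{We claim that $E_\eta$ meets at most $Cn$ atoms of $\cP_n$, where $C$ depends on $x$ and $\eta$ but not on $n$.}

It suffices to prove this for the part of $E_\eta$ in a disk $\set{\abs{a-a_0}<\eta}$. The component of each such point contains a continuum crossing the annulus $\set{\eta<\abs{a-a_0}<e^2\eta}$. This continuum is contained in $K$, so it lies in a single atom of $\cP_n$.

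Choose disjoint open neighborhoods of the atoms of $\cP$, and apply (\ref{eq:slow}) to their union. If $v^+<c\Lambda^{-n}$ on an arc of $W^u_x$, then each of its first $n$ images lies in just one of these neighborhoods. Hence $\max v^+\geq c\Lambda^{-n}$ on any arc joining continua which lie in different atoms of $\cP_n$. The claim now follows from Lemma \ref{lem:channels}(b), with $L=1$ and $\delta=c\Lambda^{-n}$.

The claim gives
$$H_{\nu_x}(\cP_n)\leq\log2+\log(Cn)+(1-\nu_x(E_\eta))\,n\log\#\cP.$$
Letting $n\to\infty$ and then $\eta\to0$, we get $H_{\nu_x}(\cP_n)=o(n)$. By dominated convergence, $H_\nu(\cP_n\mid\xi)=o(n)$.

On the other hand, $\cR_n$ refines $\cP_n$. By monotonicity of mutual information,
$$H_\nu(\cP_n)-H_\nu(\cP_n\mid\xi)\leq H_\nu(\cR_n)-H_\nu(\cR_n\mid\xi)=H_\nu(\cR_n)-n\,h_\nu(f,\cR)=o(n).$$
Thus $h_\nu(f,\cP)=0$, which is a contradiction.

Since $h_\nu(f^{-1},\cP)=h_\nu(f,\cP)$, the same argument shows that $\set x$ is a component of $K^-\cap W^s_x$ for almost every $x$.\\

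\noindent{\bf Step 2.} For almost every $x$, every continuum $C\subset K^+\cap\Int B_x$ containing $x$ lies in $W^s_x$.\\

For $\eta>0$, let $G_\eta$ be the set of points $y$ such that no continuum contained in
$$K^+\cap B_y\cap\set{\abs{b-\gamma_y(a)}\leq\eta}$$
joins $y$ to $\set{\abs a=1}$. A Hausdorff limit of continua is a continuum. So by Step 1, almost every point belongs to some $G_\eta$. Fix $\eta$ such that $\nu(G_\eta)>0$. For almost every $x$ we then have $f^n(x)\in G_\eta$ for infinitely many $n$.

Let $\Sigma_n$ be the set of points $y\in B_x$ such that $f^j(y)\in B_{f^j(x)}$ for $0\leq j\leq n$. Because $a$ is expanded and $b$ is contracted, these sets have two properties.
\begin{itemize}
\item[-] The boundary of $\Sigma_n$ in $\Int B_x$ is mapped by $f^n$ into $\set{\abs a=1}$.
\item[-] For large $n$, $f^n(\Sigma_n)$ is contained in $\set{\abs{b-\gamma_{f^n(x)}(a)}\leq\eta}$.
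\end{itemize}
If $C\not\subset\Sigma_n$, then the component of $x$ in $C\cap\Sigma_n$ reaches the boundary of $\Sigma_n$. For large $n$, its image under $f^n$ shows that $f^n(x)\notin G_\eta$. Hence $C\subset\Sigma_n$ for infinitely many $n$, and so $C\subset\bigcap_n\Sigma_n=W^s_x$.\\

\noindent{\bf Step 3.} Conclusion.\\

If the component of $K$ through a typical $x$ were not a point, it would contain a nontrivial continuum through $x$ inside $\Int B_x$. By Step 2 this continuum would lie in $K^-\cap W^s_x$, contrary to Step 1. This proves (1).

As $\ell\to\infty$, the component of $y$ in $K^+\cap Q_\ell^-$ decreases to the component of $y$ in $K$. So for some $\ell$, the set $H$ of those $y$ for which the former lies in $\Int B_y$ has positive measure. Let $x$ be typical, let $C$ be its component in $K^+$, and choose $n\geq\ell$ such that $y=f^n(x)\in H$. Then $f^n(C)$ is a continuum in $K^+\cap\Int B_y$, so by Step 2 it is contained in $W^s_y$.

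Near each point of $C\cap\bb$, the set $C$ is therefore contained in the smooth curve $f^{-n}(W^s_y)$. Conversely this curve lies in $K^+$, so it is locally contained in $C$. Hence $C\cap\bb$ is a closed submanifold of $\bb$, and it is vertical by (\ref{eq:hl}). The case of $K^-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:criterion}, $K$ has a partition $\cP$ into two nonempty open and closed sets. Lemma \ref{lem:indep} gives $h_\mu(f,\cP)>0$, so Theorem \ref{thm:points} applies to $\mu$. Since $\supp\mu\subset J\subset K$, this proves the first assertion.

For the second, let $(\nu_i)$ be ergodic measures whose entropies tend to $\log d$. It suffices to show that $h_{\nu_i}(f,\cP)>0$ for large $i$. As $f$ is smooth, $f|_K$ is asymptotically entropy expansive \cite{bu}. So entropy is upper semicontinuous, and $\nu_i\to\mu$ by uniqueness of the maximal entropy measure.

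Asymptotic entropy expansiveness also gives, for each $\e>0$, a finite partition $\cR$ refining $\cP$, with $\mu$-null boundaries, such that $h_\nu(f)\leq h_\nu(f,\cR)+\e$ for every invariant $\nu$. The function
$$\nu\longmapsto h_\nu(f,\cR)-h_\nu(f,\cP)=\inf_n\tfrac1nH_\nu(\cR_n\mid\cP_n)$$
is upper semicontinuous at $\mu$. Therefore
$$\limsup_i\big(h_{\nu_i}(f)-h_{\nu_i}(f,\cP)\big)\leq\log d-h_\mu(f,\cP)+\e.$$
Letting $\e\to0$, we get $\liminf_i h_{\nu_i}(f,\cP)\geq h_\mu(f,\cP)>0$.
\end{proof}

\subsection{Remarks}

\begin{rmk}
The proof of Theorem \ref{thm:points}(1) only uses Pesin theory and a pair of escape functions. So it also applies to the automorphisms of smooth affine cubic surfaces studied in \cite{ca}, with their Green functions in place of $v^\pm$.
\end{rmk}

\begin{rmk}
The following example shows the role of convexity. For small $\e\neq0$, the Julia set of $R(z)=z^3+\e z^{-3}$ is a Cantor set of circles, and all critical points of $R$ escape \cite{mc}. For small $\alpha\neq0$, the birational map $(z,w)\mapsto(R(z)+\alpha w,\alpha z)$ satisfies (\ref{eq:hl}) in a rescaled bidisk. It is defined near $Q_1^+$, but this set surrounds the line of poles and is not polynomially convex. By structural stability, the dynamics on $K$ is conjugate to the natural extension of $R$ on its Julia set. So $K$ is disconnected, the action on its components has positive entropy, and no component is a point.
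\end{rmk}

We have not been able to decide whether zero entropy can be improved to periodicity, as it can in one variable.

\begin{question}\label{q:periodic}
Let $f$ be a polynomial diffeomorphism of $\cc^2$. Can a nonatomic invariant measure on $\widehat K$ be concentrated on components which are not points?
\end{question}

\end{document}
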